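\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bn}{{\bm n}}
\newcommand{\cO}{\mathcal O}
\newcommand{\KK}{\mathbf K}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

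\title{Shortening the virtual resolution of a pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a product of projective spaces, Berkesch, Erman, and Smith use regularity to cut a virtual resolution out of a minimal free resolution. We extend their construction to every smooth projective toric variety $X$, and we shorten its output to length $\dim X$ while keeping its initial terms and its degree bound. On a product, we determine exactly how many terms can be kept at each length. In general, we bound this number on both sides using the combinatorics of the fan.
\end{abstract}

\maketitle
\setcounter{section}{1}

\noindent
On projective space, the minimal free resolution of a saturated module is already short. This fails over the Cox ring $S$ of a smooth projective toric variety $X$ with dimension $n$ and Picard rank $r>1$, where its length can reach $n+r-1$. Berkesch, Erman, and Smith \cite{BES} offer two remedies. The first replaces the resolution by a complex of length $n$, at the price of losing the original generators and relations. The second keeps the syzygies of low degree, but does not control the length. We show that one can do both.

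\begin{definition}
A \emph{virtual resolution} of a graded $S$-module $M$ is a free complex $G=[G_0\leftarrow G_1\leftarrow\dotsb]$ whose sheafification resolves $\widetilde M$; see Definition~1.1 in \cite{BES}. Two virtual resolutions \emph{share their first $j$ terms} if they have the same subcomplex $G_{<j}=[G_0\leftarrow\dots\leftarrow G_{j-1}]$ and the same augmentation.
\end{definition}

Virtual resolutions of length at most $n$ were found for products of projective spaces in \cite{EES,BES}, and for all $X$ by Hanlon, Hicks, and Lazarev \cite{HHL}; see also \cite{BE,FH,FS}. The second remedy is Theorem~1.3 in \cite{BES}, which concerns $\PP^\bn=\PP^{n_1}\times\dots\times\PP^{n_r}$. If $M$ is $d$-regular and saturated with respect to the irrelevant ideal $B$, then the summands of degree at most $d+\bn$ in its minimal free resolution form a virtual resolution, the \emph{virtual resolution of the pair $(M,d)$}. This complex has length $n$ for certain sets of points \cite{HNV,BP,B+}. However, it can be longer even for general points in $\PP^1\times\PP^1$ and a minimal $d$; see Theorem~1.4 in \cite{BP}.

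Our first theorem gives the exact trade-off between length and the number of terms kept.

\begin{theorem}\label{thm:product}
Assume that $n_1\geq\dots\geq n_r\geq1$. For $1\leq s\leq r$, set $j_s:=n_1+\dots+n_s+s-1$.
\begin{enumerate}
\item[(i)] Every $d$-regular $B$-saturated module $M$ on $\PP^\bn$ has a virtual resolution of length at most $n+s-1$ that is generated in degrees at most $d+\bn$ and shares its first $j_s$ terms with the virtual resolution of the pair $(M,d)$.
\item[(ii)] For every $\bn$ and every $s<r$, part~(i) fails with $j_s+1$ in place of $j_s$, even without the degree bound.
\end{enumerate}
\end{theorem}

\noindent
For large $d$, the virtual resolution of the pair is the whole minimal free resolution. Thus, the first $\max_i n_i$ terms of that resolution always extend to a virtual resolution of length at most $n$. When $r=1$, this is the Hilbert Syzygy Theorem for saturated modules.

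\begin{example}
Six general points in $\PP^2\times\PP^1\times\PP^1$ have a minimal free resolution
\[
S\leftarrow S^{37}\leftarrow S^{120}\leftarrow S^{166}\leftarrow S^{120}\leftarrow S^{45}\leftarrow S^7\leftarrow0;
\]
see Example~3.6 in \cite{BES}. By Theorem~\ref{thm:product}, the presentation $S\leftarrow S^{37}$ extends to a virtual resolution of length $4$, and the first four terms extend to one of length at most $5$.
\end{example}

Outside of products, no degree bound that depends only on regularity selects a virtual subcomplex; see Proposition~\ref{pro:nosub}. What does generalize is Algorithm~3.4 in \cite{BES}. Let $Z:=\sum_i[0,1]\deg x_i$ be the zonotope spanned by the degrees of the variables. For a subset $\Gamma\subseteq\Pic(X)_\RR$, set
\[
W(\Gamma):=(\Gamma+Z)\cap\Pic(X).
\]
Given $\gamma\in\Pic(X)_\RR$, define a free complex $G(M,\gamma)$ as follows. Start with $K_0:=M$. Let $G_i$ be the minimal free cover of the submodule of $K_i$ generated by the elements with degree in $W(\gamma-\Nef)$, and let $K_{i+1}$ be the kernel of $G_i\to K_i$. We call $\gamma$ \emph{generic} if it lies in no proper rational affine subspace.

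\begin{theorem}\label{thm:pair}
Let $X$ be a smooth projective toric variety and let $\gamma$ be generic. Let $M$ be a $B$-saturated module with $H^i_B(M)_b=0$ for all $i$ and all $b$ in the finite set $W(\gamma)$.
\begin{enumerate}
\item[(i)] The complex $G(M,\gamma)$ is a finite virtual resolution of $M$.
\item[(ii)] There is a virtual resolution of $M$ of length at most $n$ that is generated in degrees lying in $W(\gamma-\Nef)$ and shares its first term with $G(M,\gamma)$.
\end{enumerate}
\end{theorem}

\noindent
The hypothesis holds whenever $M$ is $d$-regular in the sense of \cite{MS} and $W(\gamma)\subset d+\Nef$. On $\PP^\bn$, taking $\gamma\in d+(-1,0)^r$ in part~(i) recovers Theorem~1.3 in \cite{BES} under a weaker hypothesis, and this hypothesis is also necessary; see Remark~\ref{rem:product}.

Keeping one term is enough to generalize the results on points in \cite{BES}. On $\PP^\bn$, let $B_i$ be the ideal of the variables from the $i$-th factor and write $B^a:=\bigcap_iB_i^{a_i}$.

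\begin{corollary}\label{cor:schemes}
Let $I$ be the $B$-saturated ideal of a nonempty closed subscheme $Y\subseteq X$.
\begin{enumerate}
\item[(i)] The module $S/I$ has a virtual resolution of length at most $n$ that begins with $S$.
\item[(ii)] Let $X=\PP^\bn$ and let $a\in\NN^r$ have $a_1=0$. If $c_i\leq a_i+n_i$ for all $i\geq2$ and all summands $S(-c)$ in the minimal free resolution of $S/I$, then $\pdim S/(I\cap B^a)\leq n$.
\item[(iii)] If $X$ is a surface and $\dim Y=0$, then $Y$ is defined by a Cohen--Macaulay ideal generated by the maximal minors of an $(m+1)\times m$ matrix.
\end{enumerate}
\end{corollary}

\noindent
Part~(ii) extends Theorems~1.5 and~4.1 in \cite{BES} to subschemes of any dimension; compare with \cite{HNV,B+} for points. Part~(i) was known for monomial ideals \cite{Y1}. Part~(iii) answers Question~4.11 in \cite{BES} for all smooth projective toric surfaces.

How many terms can be kept on a general $X$? Let $\Delta$ be the simplicial sphere underlying the fan. Its minimal nonfaces are the \emph{primitive collections}. Let $\Delta^{(j)}\supseteq\Delta$ be the complex whose minimal nonfaces are the primitive collections with at most $j$ elements. Such complexes come from the theory of stacked polytopes; see \cite{MN}.

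\begin{theorem}\label{thm:fan}
For $1\leq j\leq n$, consider the following conditions.
\begin{enumerate}
\item[(a)] Some rational polytope whose face fan is the fan of $X$ has a regular triangulation, with no new vertices, in which every simplex with at most $j$ vertices lies in the boundary.
\item[(b)] Every $B$-saturated module has a virtual resolution of length at most $n$ that shares its first $j$ terms with the minimal free resolution.
\item[(c)] For every $B$-saturated module, the $j$-th syzygy sheaf is a direct summand in $D^b(X)$ of a complex of sums of line bundles in homological degrees $0,1,\dots,n-j$.
\item[(d)] The fundamental class of $\Delta$ vanishes in $\widetilde H_{n-1}(\Delta^{(j)};\kk)$.
\end{enumerate}
We have $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}$.
\end{theorem}

\noindent
This settles the problem for every $X$ up to direct summands. We do not know whether (d) always implies (b), but the gap often closes.

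\begin{corollary}\label{cor:kappa}
The largest $j$ satisfying \textup{(b)}, denoted by $\kappa(X)$, obeys
\[
\max_i\,\min_{P\ni i}|P|-1\;\leq\;\kappa(X)\;\leq\;\max_P|P|-1,
\]
where $P$ ranges over the primitive collections. All four conditions in Theorem~\ref{thm:fan} are equivalent if the primitive collections are pairwise disjoint, if they all have the same size, or if $n\leq3$.
\end{corollary}

\begin{example}
Let $X$ be the blowup of $\PP^n$ at all of its torus-fixed points, where $n\geq2$. The polytope is a simplex with another simplex attached to each facet. This decomposition is a regular triangulation whose interior simplices have at least $n$ vertices, and no primitive collection has $n+1$ elements. Hence, $\kappa(X)=n-1$. The minimal free resolution of a saturated module can have length $2n+1$, but its initial part $F_0\leftarrow\dots\leftarrow F_{n-2}$ can always be completed with two more free modules.
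\end{example}

Section~\ref{sec:koszul} develops our main tool, and Section~\ref{sec:pair} treats the virtual resolution of a pair. Section~\ref{sec:short} contains the shortening results, and Section~\ref{sec:obstruct} contains the obstructions. We end with two questions.

\subsection*{Conventions}
The variety $X$ is defined over a field $\kk$ and has dimension $n\geq1$. Its Cox ring is $S=\kk[x_i:i\in V]$, where $|V|=n+r$, and we extend the degree map linearly to $\RR^V$. The cone $\Nef\subset\Pic(X)_\RR$ consists of the classes that, for each $\sigma\in\Delta$, are nonnegative combinations of the $\deg x_i$ with $i\notin\sigma$. Modules are $\Pic(X)$-graded and, unless stated otherwise, finitely generated. A module is $B$-saturated if $H^0_B(M)=0$, and $\Omega^jM$ denotes its $j$-th syzygy module.

For a bounded free complex $E$, we set $\pdim E:=\sup\{i:H_i(E\otimes_S\kk)\neq0\}$. This is the length of the minimal complex homotopy equivalent to $E$. A chain map is a \emph{virtual equivalence} if its cone has $B$-torsion homology. For $W\subseteq\Pic(X)$, it is a \emph{$W$-equivalence} if it is a quasi-isomorphism in each degree $b\in W$. The usual comparison argument shows that a $W$-equivalence induces a bijection on homotopy classes of maps from any bounded-below free complex generated in degrees lying in $W$.

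\section{Koszul Complexes Cut Out by Convex Sets}\label{sec:koszul}

\noindent
In this section, we attach a functor to each polyhedron $\Gamma\subseteq\Pic(X)_\RR$ and prove an Auslander--Buchsbaum inequality for it.

For any graded module $M$, consider the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $S\otimes_\kk M$, with exterior basis $e_\tau$ for $\tau\subseteq V$. It is free over $S$, which acts on the first factor. Setting $Z_\tau:=\sum_{i\notin\tau}[0,1]\deg x_i$, we define
\[
\KK_\Gamma(M)_k:=\bigoplus_{|\tau|=k}\ \bigoplus_{c\in\Gamma+Z_\tau}(S\otimes_\kk M_c)\,e_\tau .
\]
This is a subcomplex because $Z_{\tau\setminus i}$ contains both $Z_\tau$ and $Z_\tau+\deg x_i$ for $i\in\tau$. It is generated in degrees lying in $W(\Gamma)$, and multiplication gives an augmentation $\KK_\Gamma(M)\to M$. The functor $\KK_\Gamma$ is exact, commutes with direct limits, and involves only the $M_c$ with $c\in W(\Gamma)$. We extend it to bounded complexes by totalizing, so it takes $W(\Gamma)$-equivalences to quasi-isomorphisms. If $\Gamma\subseteq\gamma-\Nef$ and $M$ is finitely generated, then $\KK_\Gamma(M)$ has finite rank, because the effective cone is strongly convex.

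The case in which $\Gamma$ is a point is a variant of known constructions. Subcomplexes of this Koszul complex resolve the diagonal in \cite{BET,BS}, generic shifts yield linear resolutions of the diagonal in \cite{Y2}, and related monomial ideals appear in \cite{CH}. Selecting degrees with a zonotope goes back to Bondal and underlies \cite{SV,FMS,FH,HHL,FS}. For us, the important case is a translated cone.

Fix a generic $\gamma$ and a rational polyhedral cone $C\subseteq\Nef$ of dimension $s$, with linear span $L$. Set
\[
R:=\bigoplus_{b\in C}S_b,\qquad\Lambda:=W(\gamma+L),\qquad M_\Lambda:=\bigoplus_{c\in\Lambda}M_c .
\]
We write $\depth M_\Lambda\geq t$ if there are homogeneous $f_1,\dots,f_t\in R$ of nonzero degree such that each $f_i$ acts injectively on $M_\Lambda/(f_1,\dots,f_{i-1})M_\Lambda$.

\begin{proposition}\label{pro:depth}
If $\depth M_\Lambda\geq t$, then $\pdim\KK_{\gamma-C}(M)\leq n+s-t$.
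\end{proposition}

The proof requires one lemma. For $u\in\NN^V$, write $[-1,u]:=\prod_i[-1,u_i]\subset\RR^V$.

\begin{lemma}\label{lem:boxes}
Let $\Gamma$ be a polyhedron and let $a\in\Pic(X)$.
\begin{enumerate}
\item[(i)] The complex $\KK_\Gamma(S(-a))$ resolves the submodule of $S(-a)$ spanned by those monomials $x^u$ for which $Y_u:=\{w\in[-1,u]:a+\deg w\in\Gamma\}$ is nonempty.
\item[(ii)] If $a\in W(\Gamma-\Nef)$, then $\KK_\Gamma(S(-a))\to S(-a)$ is a virtual equivalence.
\item[(iii)] For every module $M$, the map $\KK_\Gamma(M)\to M$ is a $W(\Gamma)$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex in part~(i) is $\NN^V$-graded. In degree $u$, the full Koszul complex has the basis $(x^q\otimes x^p)e_\tau$, where $q+p+\bm1_\tau=u$. Such an element belongs to $\KK_\Gamma(S(-a))$ exactly when $Y_u$ meets the box
\[
\prod_{i\in\tau}\{p_i\}\times\prod_{i\notin\tau}[p_i-1,p_i].
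\]
On each interval $[-1,u_i]$, there is an exact Mayer--Vietoris sequence of sheaves
\[
0\to\kk\to\bigoplus_{p=0}^{u_i}\kk_{[p-1,p]}\to\bigoplus_{p=0}^{u_i-1}\kk_{\{p\}}\to0 .
\]
Take the external tensor product of these resolutions and restrict it to $Y_u$. We obtain a resolution of the constant sheaf on $Y_u$ by sums of constant sheaves on compact convex sets, and these have no higher cohomology. Its complex of global sections is the $\kk$-dual of our strand. Since $Y_u$ is convex, the strand is zero when $Y_u$ is empty, and otherwise its only homology is $\kk$ in degree $0$. In the latter case, the augmentation maps this homology onto $\kk x^u$.

For part~(ii), write $a=\gamma'+\deg f-\eta$ with $\gamma'\in\Gamma$, $f\in[0,1]^V$, and $\eta\in\Nef$. Given $\sigma\in\Delta$, choose $g\geq0$ supported off $\sigma$ with $\deg g=\eta$. We then have $g-f\in Y_{\lceil g\rceil}$. Hence, the monomial ideal in part~(i) contains a power of each generator $\prod_{i\notin\sigma}x_i$ of $B$.

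For part~(iii), a free resolution reduces us to $M=S(-a)$. If $a+\deg u=\gamma'+\deg f$ with $\gamma'\in\Gamma$ and $f\in[0,1]^V$, then $u-f\in Y_u$, and part~(i) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:depth}]
Set $\Gamma:=\gamma-C$. We induct on $t$, for all $M$ and $\gamma$ at once. If a summand $(S\otimes M_c)e_\tau$ occurs, then $\gamma$ lies in the rational affine subspace $c+L+\operatorname{span}Z_\tau$. Genericity forces $s+(n+r-|\tau|)\geq r$. Thus, $|\tau|\leq n+s$, which settles the case $t=0$.

For $t>0$, set $f:=f_1$, $\nu:=\deg f$, and $\Gamma':=\Gamma+\nu\supseteq\Gamma$. Replacing $\gamma$ by $\gamma+\nu$ does not change $\Lambda$, and $\KK_{\Gamma'}(M(-\nu))=\KK_\Gamma(M)(-\nu)$. Since $W(\Gamma')\subseteq\Lambda$, we have an exact sequence of free complexes
\[
0\to\KK_\Gamma(M)(-\nu)\xrightarrow{\,1\otimes f\,}\KK_{\Gamma'}(M)\to\KK_{\Gamma'}(M/fM)\to0 .
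\]
The inclusion $\Gamma\subseteq\Gamma'$ gives a second map $f\otimes1$ between the first two complexes. The two maps agree after composing with the augmentation to $M$, and their source is generated in degrees lying in $W(\Gamma')$. By Lemma~\ref{lem:boxes}(iii), they are homotopic. As $f\otimes1$ vanishes after tensoring with $\kk$, the connecting map
\[
H_{i+1}\bigl(\KK_{\Gamma'}(M/fM)\otimes\kk\bigr)\to H_i\bigl(\KK_\Gamma(M)\otimes\kk\bigr)(-\nu)
\]
is surjective. We have $\depth(M/fM)_\Lambda\geq t-1$, so the source is zero for $i>n+s-t$ by induction.
\end{proof}

\section{Virtual Resolutions of a Pair}\label{sec:pair}

\noindent
We now prove the first half of Theorem~\ref{thm:pair} and explain why it cannot be phrased in terms of a subcomplex.

Set $W:=W(\gamma-\Nef)$. By construction, $G(M,\gamma)$ is a minimal free complex, it is generated in degrees lying in $W$, and its map to $M$ is a $W$-equivalence. The last two properties determine a free complex up to homotopy equivalence, so all three determine it up to isomorphism. By Lemma~\ref{lem:boxes}(iii), it follows that $G(M,\gamma)$ is the minimal complex homotopy equivalent to $\KK_{\gamma-\Nef}(M)$. In particular, it is finite. If the minimal free resolution of $M$ is generated in degrees lying in $W$, as happens for $\gamma$ deep in the nef cone, then it equals $G(M,\gamma)$.

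\begin{proof}[Proof of Theorem~\ref{thm:pair}(i)]
Let $g$ be a monomial of ample degree. The localization $S(-a)_g$ is the direct limit of the modules $S(-a+k\deg g)$, and $a-k\deg g\in W$ for $k\gg0$. Lemma~\ref{lem:boxes}(ii) shows that $\KK_\gamma(S(-a)_g)\to S(-a)_g$ is a virtual equivalence. Localizing a free resolution of $M$, we see that $\KK_\gamma(M_g)\to M_g$ is one too.

Choose monomials of ample degree that generate $B$ up to radical, and let $\check C$ be the associated \v Cech complex of localizations of $M$. With $G:=G(M,\gamma)$, we have a commutative diagram
\[
\begin{array}{ccccc}
\KK_\gamma(G)&\longrightarrow&\KK_\gamma(M)&\longrightarrow&\KK_\gamma(\check C)\\
\downarrow&&\downarrow&&\downarrow\\
G&\longrightarrow&M&\longrightarrow&\check C .
\end{array}
\]
The cone of $M\to\check C$ computes the modules $H^i_B(M)$, so this map is both a virtual equivalence and a $W(\gamma)$-equivalence. The map $G\to M$ is also a $W(\gamma)$-equivalence. Hence, both top maps are quasi-isomorphisms. The left vertical map is a virtual equivalence by Lemma~\ref{lem:boxes}(ii), and so is the right one by the previous paragraph. Therefore, $G\to M$ is a virtual equivalence.
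\end{proof}

\begin{remark}\label{rem:product}
On $\PP^\bn$, we have $Z=\prod_i[0,n_i+1]$. For $\gamma\in d+(-1,0)^r$, this gives
\[
W(\gamma)=\{b:d\leq b\leq d+\bn\}\qquad\text{and}\qquad W=\{b:b\leq d+\bn\}.
\]
The summands of degree at most $d+\bn$ in the minimal free resolution form a complex with the three properties above, so they form $G:=G(M,\gamma)$.

Here, Theorem~\ref{thm:pair}(i) has a converse. Suppose that $G\to M$ is a virtual equivalence and let $b\in W(\gamma)$. The cone has $B$-torsion homology that vanishes in degree $b$, so it has no local cohomology in degree $b$. Neither does any summand $S(-a)$ of $G$, because $b-a\geq-\bn$. Thus, $H^i_B(M)_b=0$ for all $i$.
\end{remark}

On a general $X$, write $a\leq b$ when $b-a$ is effective. The summands of degree at most $b$ in a free complex always form a subcomplex.

\begin{proposition}\label{pro:nosub}
Assume that $X$ is not a product of projective spaces. For every $w\in\Pic(X)$, there is a degree $d$ and a $d$-regular $B$-saturated module $M$ such that the summands of degree at most $d+w$ in its minimal free resolution do not form a virtual resolution of $M$.
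\end{proposition}

\begin{proof}
By Fujino and Sato \cite{FuS}, a smooth projective toric variety on which every effective divisor is nef is a product of projective spaces. Hence, there is an invariant prime divisor $D$ and an invariant curve $Y$ with $D\cdot Y<0$. Write $S/I_Y=\kk[y_0,y_1,z_1,\dots,z_{r-1}]$, where $\deg y_i\cdot Y=1$ and $\deg z_i\cdot Y=0$. This ring is contained in the domain
\[
\bigoplus_bH^0(Y,\cO_Y(b))=\kk[y_0,y_1,z_1^{\pm1},\dots,z_{r-1}^{\pm1}].
\]
Fix $d$ such that $S/I_Y$ is $d$-regular and $d+w$ is effective. For $m>0$, choose a nonzero section $g$ of degree $-mD$, and let $M$ be the module generated by $1$ and $g$. It is $B$-saturated. It is also $d$-regular, because $H^i_B(S/I_Y)\to H^i_B(M)$ is surjective for $i\geq1$.

Both generators have degree at most $d+w$. Both are minimal, as $-mD$ is not effective and every degree occurring in $Sg$ is positive on $Y$. If a homogeneous relation $h_1+h_2g=0$ has a coefficient outside of $I_Y$, then its degree $b$ is effective and satisfies $b\cdot Y\geq m$. Only finitely many effective classes are at most $d+w$. For $m\gg0$, all relations in the subcomplex therefore vanish along $Y$. The sheaf that they present has two-dimensional fibers along $Y$, whereas $\widetilde M=\cO_Y$.
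\end{proof}

\section{Shortening Virtual Resolutions}\label{sec:short}

\noindent
To shorten a complex, we apply $\KK_{\gamma-C}$ to its tail and leave its initial terms alone. The number of terms that survive depends on the depth of free modules. We keep the notation $\gamma$, $C$, $s$, $R$, and $\Lambda$ from Section~\ref{sec:koszul}.

\begin{proposition}\label{pro:splice}
Let $M$ be $B$-saturated, let $G:=G(M,\gamma)$, and assume that $s\geq1$ and $1\leq j\leq n+s-1$. Suppose that $\depth S(-a)_\Lambda\geq j+1$ for each summand $S(-a)$ of $G_{<j}$; this is automatic for $j=1$. There is a virtual equivalence $G'\to G$ that is the identity in homological degrees less than $j$, where $G'$ is a free complex of length at most $n+s-1$ generated in degrees lying in $W(\gamma-\Nef)$.
\end{proposition}

\begin{proof}
Pick a nonzero $\nu\in C\cap\Pic(X)$. Since $\nu$ is basepoint free, any prime containing $S_\nu$ contains $B$. Homogeneous prime avoidance in $\bigoplus_{k\geq0}S_{k\nu}$ gives a nonzerodivisor of nonzero degree on any $B$-saturated module. In particular, $\depth M_\Lambda\geq1$. For nonzero $f\in S_\nu$, the module $S/fS$ is $B$-saturated because $\codim B\geq2$. Hence, $\depth S(-a)_\Lambda\geq2$ for every $a$.

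Set $\KK:=\KK_{\gamma-C}$ and $G_{\geq j}:=G/G_{<j}$, and consider the exact sequence
\[
0\to\KK(G_{<j})\to\KK(G)\to\KK(G_{\geq j})\to0 .
\]
Since $W(\gamma-C)\subseteq W(\gamma-\Nef)$, the middle term is quasi-isomorphic to $\KK(M)$. Proposition~\ref{pro:depth} yields
\[
\pdim\KK(G)\leq n+s-1,\qquad\pdim\KK(G_{<j})\leq(j-1)+(n+s-j-1)=n+s-2 .
\]
It follows that $\pdim\KK(G_{\geq j})\leq n+s-1$. The minimal complex $E$ homotopy equivalent to $\KK(G_{\geq j})$ therefore lies in homological degrees $j,\dots,n+s-1$, and it is generated in degrees lying in $W(\gamma-C)$. By Lemma~\ref{lem:boxes}(ii), the induced map $E\to G_{\geq j}$ is a virtual equivalence. We obtain $G'$ by attaching $E$ to $G_{<j}$ along $E_j\to G_j\to G_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}(ii) and Theorem~\ref{thm:product}(i)]
For the former, apply Proposition~\ref{pro:splice} with $j=1$ to any rational ray $C\subseteq\Nef$. For the latter, take a generic $\gamma$ as in Remark~\ref{rem:product} and let $C$ be spanned by the first $s$ standard basis vectors. The $j_s+1$ variables from the first $s$ factors lie in $R$. They form a regular sequence on $S(-a)$, and hence on its $R$-module summand $S(-a)_\Lambda$. Proposition~\ref{pro:splice} applies with $j=j_s$.
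\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schemes}]
For part~(i), choose a generic $\gamma$ such that $G(S/I,\gamma)$ is the minimal free resolution, and apply Proposition~\ref{pro:splice} with $s=j=1$.

For part~(ii), set $d:=(d_1,a_2,\dots,a_r)$ with $d_1\gg0$. Take a generic $\gamma\in d+(-1,0)^r$, let $C$ be the first coordinate ray, and write $\KK:=\KK_{\gamma-C}$. When $c\leq d+\bn$, Lemma~\ref{lem:boxes}(i) shows that $\KK(S(-c))$ resolves the truncation of $S(-c)$ to the degrees $b$ with $b_i\geq a_i$ for all $i\geq2$. Truncation is exact, so $\KK(I)$ resolves the corresponding truncation of $I$, which is $I\cap B^a$. The depth bounds in the proof of Proposition~\ref{pro:splice} give $\pdim\KK(S)\leq n-1$ and $\pdim\KK(S/I)\leq n$. Thus, $\pdim(I\cap B^a)\leq n-1$.

For part~(iii), let $S\leftarrow G_1\xleftarrow{\varphi}G_2\leftarrow0$ come from part~(i). The kernel of $\varphi$ is $B$-torsion, so it is zero. The associated primes of the cokernel of $\varphi$ then have codimension at most $1$, so the $B$-torsion submodule $H_1(G)$ is also zero. Hence, $G$ resolves $S/J$ for an ideal $J$ with saturation $I$. This ideal has codimension $2$ because $\codim B\geq2$. It is therefore Cohen--Macaulay, and the Hilbert--Burch Theorem supplies the matrix.
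\end{proof}

For Theorem~\ref{thm:fan}, we use a triangulation to find a line in $\Pic(X)_\RR$ that avoids all line bundles with low intermediate cohomology. The cones $C_J$ below are translates of the forbidden cones in \cite{BoH}.

\begin{proof}[Proof of $\mathrm{(a)}\Rightarrow\mathrm{(b)}$ in Theorem~\ref{thm:fan}]
Let $p_i$ be the vertex of the polytope on the $i$-th ray. After rescaling the polytope, the primitive generator of this ray is $\nu_ip_i$ for a positive integer $\nu_i$, and the class $\nu:=\sum_i\nu_i\deg x_i$ is ample. Let $h$ be a convex piecewise-linear function that induces the triangulation $\mathcal T$. By perturbing its values, we may assume that any set of vertices on which $h$ agrees with an affine function is affinely independent. Set $\delta:=\sum_i\nu_ih(p_i)\deg x_i$.

For $J\subseteq V$, let $\Delta_J$ and $\mathcal T_J$ be the induced subcomplexes, and set
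\[
C_J:=\{\deg u:u\in\RR^V,\ u_i\leq0\text{ for }i\in J,\ u_i\geq0\text{ for }i\notin J\}.
\]
Call $J$ \emph{bad} if $\widetilde H^{k-1}(\Delta_J;\kk)\neq0$ for some $0<k<j$. By Theorem~9.1.3 in \cite{CLS}, the space $H^k(X,\cO_X(b))$ is the sum of the spaces $\widetilde H^{k-1}(\Delta_{\{i:u_i<0\}};\kk)$ over all $u\in\ZZ^V$ of degree $b$. Hence, it vanishes for $0<k<j$ unless $b\in C_J$ for some bad $J$.

We claim that the line $\delta+\RR\nu$ misses $C_J$ for every bad $J$. The vectors whose degrees lie on this line have the form $u_i=\nu_i\bigl(h(p_i)-\ell(p_i)\bigr)$, where $\ell$ is an affine function. If the line meets $C_J$, then for some $\ell$ we have $h\leq\ell$ at the vertices in $J$ and $h\geq\ell$ at the others. The vertices with equality are affinely independent, so we can perturb $\ell$ to make every inequality strict. The convex set $\{h<\ell\}$ then deformation retracts onto $\mathcal T_J$, so $\mathcal T_J$ is empty or contractible. By~(a), the complexes $\Delta_J$ and $\mathcal T_J$ have the same $(j-1)$-skeleton. Thus, $\widetilde H^{k-1}(\Delta_J;\kk)=0$ for $0<k<j$, which proves the claim.

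Disjoint polyhedra are a positive distance apart, so the distance from $m\delta+\RR\nu$ to each bad cone grows linearly with $m$. Let $F$ be the minimal free resolution of a $B$-saturated module $M$. Take $C:=\RR_{\geq0}\nu$ and a generic $\gamma$ within distance $1$ of $m\delta+m'\nu$, where $m'\gg m\gg0$. The choice of $m'$ ensures that $F=G(M,\gamma)$. For $c\in\Lambda$ and a summand $S(-a)$ of $F$, the distance from $c-a$ to $m\delta+\RR\nu$ is bounded independently of $m$ and $m'$. Hence, $H^k(X,\cO_X(c-a))=0$ for $0<k<j$.

The set $\Lambda$ is a finite union of cosets of $\ZZ\nu$, so $S(-a)_\Lambda$ is a finite sum of modules $\bigoplus_{l\in\ZZ}H^0(X,\cO_X(c-a+l\nu))$ over the section ring of $\nu$. These are finitely generated. Their local cohomology at the homogeneous maximal ideal vanishes in degrees $0$ and $1$, and the vanishing above extends this to all degrees at most $j$. Therefore, $\depth S(-a)_\Lambda\geq j+1$, and Proposition~\ref{pro:splice} applies with $s=1$.
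\end{proof}

\section{Obstructions to Shortening}\label{sec:obstruct}

\noindent
It remains to show that Theorem~\ref{thm:product} is optimal and to finish Theorem~\ref{thm:fan}. On a product, keeping one more term would produce a complex with irrelevant homology that is too short.

\begin{proof}[Proof of Theorem~\ref{thm:product}(ii)]
Set $\ell:=n+s-1$, $j:=j_s+1$, $q:=r-s-1$, and
\[
m:=\ell+1-j=n_{s+1}+\dots+n_r .
\]
Choose a variable $z_i$ from each factor. Let $Q$ be the quotient of $S$ by all the other variables and by the squarefree monomials of degree $q+1$ in $z_1,\dots,z_r$. It has dimension $q$ and codimension $\ell+2$. If $P$ is its minimal free resolution, then $0\to P_0^*\to\dots\to P_{\ell+2}^*$ is exact. Hence, the cokernel $M$ of $P_\ell^*\to P_{\ell+1}^*$ is torsion-free, and its minimal free resolution has terms $F_i=P^*_{\ell+1-i}$. For $d\gg0$, the module $M$ is $d$-regular and $F$ is the virtual resolution of the pair $(M,d)$.

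Suppose that a virtual resolution $G$ of length at most $\ell$ shares its first $j$ terms with $F$. Since $F$ is acyclic and $j\geq2$, the identity on these terms extends to a virtual equivalence $G\to F$. Dualize $G_{\geq j}\to F_{\geq j}$ and reindex. This gives a virtual equivalence $P_{\leq m}\to E$, where $E$ is a free complex in homological degrees $1,\dots,m$. Its shifted cone $T$ is a free complex in homological degrees $0,\dots,m$ with $B$-torsion homology. Moreover, there is a map $T\to Q$ that is surjective on $H_0$. We show that no such $T$ exists.

Index complexes cohomologically. Let $\mathcal L_i$ be the stable Koszul complex on the variables from the $i$-th factor, and set $\mathcal L_I:=\bigotimes_{i\in I}\mathcal L_i$. The complex $\mathcal C:=\bigotimes_{i=1}^r\operatorname{cone}(\mathcal L_i\to S)$ is quasi-isomorphic to a bounded complex of sums of localizations at monomials in $B$, so $T\otimes\mathcal C$ is exact. It has an increasing filtration whose $k$-th quotient is $\bigoplus_{|I|=k}\mathcal L_I[k]$. Let $\mathcal C'\supseteq S$ be the $q$-th stage of this filtration.

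The only cohomology of $\mathcal L_I[|I|]$ lies in degree $\sum_{i\in I}n_i$, which is at least $m$ when $|I|>q$. Thus, $T\otimes(\mathcal C/\mathcal C')$ has no cohomology in negative degrees, and it follows that $H^0(T\otimes\mathcal C')=0$.

On the other hand, for $1\leq|I|\leq q$, the strand of $Q\otimes\mathcal L_I$ in degree $0\in\ZZ^r$ is the augmented cochain complex of the simplex on $I$, so it is exact. Hence, $1\in Q$ has nonzero image in $H^0(Q\otimes\mathcal C')$. Since $1$ lifts to $H^0(T)$, this image comes from $H^0(T\otimes\mathcal C')=0$, which is a contradiction.
\end{proof}

For a general $X$, we translate condition~(d) into local cohomology. Set $U:=\operatorname{Spec}S\setminus\mathrm V(B)$, and let $A\supseteq B$ be the intersection of the ideals $\langle x_i:i\in P\rangle$ over the primitive collections with $|P|\leq j$.

\begin{lemma}\label{lem:top}
Condition \textup{(d)} holds if and only if $H^{n+1}_A(S)\to H^{n+1}_B(S)$ is zero in the degree of the canonical bundle $\omega_X$.
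\end{lemma}

\begin{proof}
In this degree, the target is the line $H^n(X,\omega_X)$, which has fine degree $(-1,\dots,-1)$. The complement of $\mathrm V(A)$ is covered by the open sets $\{x_i\neq0\text{ for }i\notin\tau\}$ with $\tau\in\Delta^{(j)}$. In fine degree $(-1,\dots,-1)$, an intersection of these sets contributes to the \v Cech complex exactly when the corresponding faces have empty intersection. By the Nerve Theorem, this graded piece of $H_A^{n+1}(S)$ is $\widetilde H^{n-1}(\Delta^{(j)};\kk)$. The same computation applies to $B$ and $\Delta$, and it identifies our map with restriction to $\widetilde H^{n-1}(\Delta;\kk)$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}$ in Theorem~\ref{thm:fan}]
Set $p:=n-j$. The tail of a virtual resolution as in~(b) resolves the $j$-th syzygy sheaf, so (b) implies~(c).

Assume~(c). If $A=S$, then (d) is clear. Otherwise, let $N:=S/A^{[t]}$, where $A^{[t]}$ is generated by the $t$-th powers of the monomial generators of $A$, and set $K:=\Omega^jN$. All associated primes of $N$ have codimension at most $j$, so
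\[
\depth K_{\mathfrak q}\geq\min\{j+1,\codim\mathfrak q\}\qquad\text{for every prime }\mathfrak q .
\]
Over a regular ring, a module with this property is a $(j+1)$-st syzygy; see Theorem~3.8 in \cite{EG}, whose construction respects gradings. Hence, $K$ is reflexive and, up to a free summand, it is the $j$-th syzygy of a torsion-free module. By~(c), there is a free complex $E$ in homological degrees $0,\dots,p$ and a split epimorphism $\widetilde E\to\widetilde K$ in $D^b(X)$. This morphism is given by a map of sheaves $H_0(\widetilde E)\to\widetilde K$. As $K=\bigoplus_bH^0(X,\widetilde K(b))$, it comes from a chain map $E\to K$.

Write $(-)^\vee:=\RHom_S(-,S)$. The map $H^{p+1}(U,K^\vee)\to H^{p+1}(U,E^\vee)$ is injective and $H^{p+1}(E^\vee)=0$. Thus, every class in $H^{p+1}(K^\vee)$ restricts to zero on $U$ and lifts to $H_B^{p+1}(K^\vee)$. The connecting morphism $N\to K[j]$ identifies $H^{p+1}(K^\vee)$ with $\Ext_S^{n+1}(N,S)$, so it induces a surjection
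\[
H_B^{p+1}(K^\vee)\to H_B^{n+1}(N^\vee)=\Ext^{n+1}_S(N,S).
\]
The composite $S\to N\to K[j]$ is zero because $S$ is free. Therefore, the natural map $\Ext_S^{n+1}(N,S)\to H_B^{n+1}(S)$ is zero. Taking the limit over $t$ and applying Lemma~\ref{lem:top} gives~(d).

Now assume~(d). Let $F$ be the minimal free resolution of a $B$-saturated module $M$, and set $K:=\Omega^jM$ and $K':=\Omega^{n+1}M$. There is an exact triangle
\[
[F_j\leftarrow\dots\leftarrow F_n]\longrightarrow K\xrightarrow{\ \varepsilon\ }K'[p+1],
\]
where $F_j$ is placed in degree $0$. It suffices to prove that $\varepsilon$ vanishes on $X$. Set $D:=\RHom_S(K',K)$. Composing with $\varepsilon$ and taking the trace defines a morphism $D\to S[p+1]$. By Serre duality, we must show that the induced map
\[
H^{j-1}(U,D)\to H^n(U,\cO_U)=H_B^{n+1}(S)
\]
is zero in the degree of $\omega_X$. This map factors through $H^j_B(D)$.

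Every prime $\mathfrak q\in\mathrm V(B)\setminus\mathrm V(A)$ has codimension at least $j+1$ and is not associated to $M$, so $\depth K_{\mathfrak q}\geq j+1$. The complex $D$ is represented by sums of twists of $K$ in nonnegative cohomological degrees. Hence, its $j$-th cohomology with supports in $\mathrm V(B)\setminus\mathrm V(A)$ vanishes, and $H^j_A(D)\to H^j_B(D)$ is surjective. The image of $H^j_B(D)$ in $H_B^{n+1}(S)$ is therefore contained in the image of $H_A^{n+1}(S)$. Lemma~\ref{lem:top} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
Since $X$ is projective, its fan is the face fan of a rational polytope. Give the $i$-th vertex height $-1$ and all the others height $0$. The resulting regular triangulation is the cone from this vertex over the facets that do not contain it. Each interior simplex has the form $\tau\cup\{i\}\notin\Delta$ with $\tau\in\Delta$, so it contains a primitive collection through $i$. Thus, (a) holds for $j<\min_{P\ni i}|P|$. If $j\geq\max_P|P|$, then $\Delta^{(j)}=\Delta$ and (d) fails. This proves both inequalities. When the primitive collections are disjoint or have the same size, the two bounds agree, so (d) implies~(a).

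Condition~(a) always holds for $j=1$. For $j=n$, condition~(d) forces a primitive collection with $n+1$ elements, so the polytope is a simplex and (a) holds. When $n\leq3$, this leaves $n=3$ and $j=2$. Each three-element primitive collection spans a triangle that cuts the polytope in two. After making all of these cuts, each piece is a tetrahedron or has a flag boundary. The clique complex $\Delta^{(2)}$ is obtained by gluing the clique complexes of the pieces along triangles in the pattern of a tree. Hence, (d) forces every piece to be a tetrahedron. The pieces then form a triangulation with no interior edges. It is regular, being induced by the sum of the distances to the cutting planes.
\end{proof}

\section{Questions}

\noindent
Our results are optimal on products, but two problems remain for other fans. The first is to remove the direct summands from Theorem~\ref{thm:fan}.

\begin{question}
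Does condition~(d) imply condition~(b)? The first open case is $n=4$ and $j=2$.
\end{question}

\noindent
The second is whether cones of higher dimension in Proposition~\ref{pro:splice} give sharp results in general, as they do in Theorem~\ref{thm:product}.

\begin{question}
For $1<s<r$, how many terms of the minimal free resolution of a $B$-saturated module on $X$ can always be kept in a virtual resolution of length at most $n+s-1$?
\end{question}

\end{document}
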